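\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\hl}{h_{\mathrm{lin}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The KLS Conjecture in Spaces of Constant Curvature}
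\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kannan--Lov\'asz--Simonovits (KLS) conjecture, now a theorem, says that hyperplanes solve Cheeger's problem in every Euclidean convex body up to a universal factor. We determine when totally geodesic hyperplanes do the same on the sphere and in hyperbolic space. For ambient curvature $\kappa$ and bodies with boundary curvatures at least $\lambda\ge0$, the statement holds in all dimensions $n\geq3$ with a universal constant if $\kappa+\lambda^2\ge0$, and fails in each of these dimensions if $\kappa+\lambda^2<0$. Thus it is true for spherically convex and for horoconvex bodies, and false for convex bodies in $\Hy^n$. We also measure the failure. In fixed dimension, a small Cheeger constant $h$ guarantees a hyperplane cut of ratio $O(h^{1/(n-1)})$, and this exponent is optimal. Inside a ball of radius $R$, the worst loss is $(\cosh R)^{\Theta(n)}$.
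\end{abstract}

\section{Introduction}
A convex body has no hidden bottleneck. For a simple example, the cheapest way to cut a long rectangle into two equal parts is with a straight segment across it. In a general convex body the best cut is curved, but Kannan, Lov\'asz and Simonovits~\cite{KLS} conjectured that a flat one is always nearly as good, however large the dimension. Their statement makes sense wherever there are convex sets and hyperplanes. Below, a \emph{hyperplane} in $\R^n$, the sphere $\Sp^n$ or hyperbolic space $\Hy^n$ is a complete totally geodesic hypersurface, and a \emph{convex body} is a compact intersection of closed half-spaces with non-empty interior.

\begin{defn}[Cheeger constants]
Let $\mu$ be the normalized volume on a convex body $K$, and let $\mu^+$ denote boundary measure. We set
\[
h(K)=\inf_{0<\mu(S)<1}\frac{\mu^+(S)}{\min\{\mu(S),1-\mu(S)\}}.
\]
We write $\hl(K)$ for the same infimum taken over half-spaces $S$, and $\Psi(K)=\hl(K)/h(K)\ge1$.
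\end{defn}

After a long sequence of improvements based on Eldan's stochastic localization \cite{Eldan,LV,Chen,KL}, the Euclidean conjecture was recently proved.

\begin{thm}[KLS theorem \cite{BKL,SZ,BK}]\label{thm:KLS}
There is a universal constant $C$ such that $\Psi(K)\le C$ for every convex body $K\subset\R^n$.
\end{thm}

A short proof is presented in~\cite{MilmanSimple}. Less is known in curved spaces. E.~Milman~\cite{Milman09,Milman11} extended the earlier Cheeger bounds of Kannan, Lov\'asz and Simonovits and of Bobkov to convex domains with non-negative Ricci curvature. On the sphere these bounds can be off by a power of the dimension, and they do not apply in hyperbolic space. Jerison~\cite{Jerison} raised the question of positively curved variants of his two hyperplane conjecture, which implies Theorem~\ref{thm:KLS}. In negative curvature, convex bodies can have bottlenecks: the convex hull of two distant balls has a thin neck. But a hyperplane cuts that neck, so the example leaves the following question untouched.

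\begin{question}[KLS in constant curvature]\label{q}
Is $\Psi(K)$ bounded by a universal constant for convex bodies in $\Sp^n$ and in $\Hy^n$?
\end{question}

To state the answer, we need the usual scale of convexity notions.

\begin{defn}[$\lambda$-convexity]
For $\lambda\geq0$, a convex body is \emph{$\lambda$-convex} if it is an intersection of convex regions bounded by complete umbilical hypersurfaces of principal curvature $\lambda$. In $\Hy^n$, of curvature $-1$, these regions are $s$-neighborhoods of half-spaces if $\lambda=\tanh s<1$, horoballs if $\lambda=1$, and balls if $\lambda>1$. A $1$-convex body in $\Hy^n$ is called \emph{horoconvex}.
\end{defn}

Our main result is that the answer is decided by the sign of $\kappa+\lambda^2$, which is the intrinsic curvature of these hypersurfaces.

\begin{thm}[Main theorem]\label{thm:main}
Let $n\ge3$ and $\lambda\ge0$, and consider the complete simply connected $n$-dimensional space of constant curvature $\kappa$.

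If $\kappa+\lambda^2\ge0$, then $\Psi(K)\le C$ for every $\lambda$-convex body $K$, where $C$ is a universal constant.

If $\kappa+\lambda^2<0$, then $\Psi$ is unbounded on $\lambda$-convex bodies.
\end{thm}

\begin{remark}
The first part uses Theorem~\ref{thm:KLS} and contains it as the case $\kappa=0$. The second part holds in each fixed dimension, so even a constant depending on $n$ is impossible. We do not treat $n=2$. Horoconvexity is known to play a similar role for the Dirichlet fundamental gap, which has no lower bound in terms of the diameter for convex domains in $\Hy^n$~\cite{Bourni} and has one for horoconvex domains~\cite{DENW}.
\end{remark}

Since $\Psi$ is scale invariant and balls are horoconvex, the proof has three parts: (1) spherically convex bodies, which we lift to cones, (2) horoconvex bodies, which become Euclidean convex bodies of nearly constant density in suitable coordinates, and (3) a counterexample for each $\lambda<1$, whose two halves interlock so that no hyperplane separates them.

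In (1) and (2) we in fact compute the Cheeger constant. Let $X$ be uniform in $K$. On the sphere, the \emph{center} $o$ of $K$ is $\E X/|\E X|$. In hyperbolic space, it is a point minimizing $\E\cosh^2 d(o,X)$. With $H$ ranging over the hyperplanes through $o$, put
\[
\sigma(K)^2=\max_H\E\sin^2\dist(X,H)\ \text{ in }\Sp^n,\qquad
\sigma(K)^2=\max_H\E\sinh^2\dist(X,H)\ \text{ in }\Hy^n.
\]

\begin{thm}\label{thm:positive}
Let $n\ge3$, and let $K$ be a convex body in $\Sp^n$ or a horoconvex body in $\Hy^n$. Then, with universal constants $c,C>0$,
\[
\frac{c}{\sigma(K)}\le h(K)\le\hl(K)\le\frac{C}{\sigma(K)}.
\]
\end{thm}

By Cheeger's inequality, the Neumann spectral gap of such a body is at least $c^2/(4\sigma(K)^2)$. In the horoconvex case $\sigma(K)\le\sinh R$ whenever $K$ lies in a ball of radius $R$.

For general convex bodies in $\Hy^n$ we find what replaces the KLS inequality. The next theorem includes part (3).

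\begin{thm}[Fixed dimension]\label{thm:dimension}
Let $n\ge3$. There is a constant $C_n$ such that every convex body $K\subset\Hy^n$ satisfies
\begin{equation}\label{eq:power}
\hl(K)\le C_n\max\bigl\{h(K),\,h(K)^{1/(n-1)}\bigr\}.
\end{equation}
The exponent is optimal. For each $\lambda\in[0,1)$ there are constants $c,C>0$ depending on $n,\lambda$, and for each $R\ge1$ a $\lambda$-convex body $K_R$ inside a ball of radius $R$, such that
\begin{equation}\label{eq:example}
h(K_R)\le Ce^{-(n-1)R}\qquad\text{and}\qquad\hl(K_R)\ge ce^{-R}.
\end{equation}
\end{thm}

In high dimension the failure sets in at very small scales.

\begin{thm}[Fixed radius]\label{thm:radius}
Let $\Psi_n(R)$ be the supremum of $\Psi(K)$ over convex bodies in a ball of radius $R$ in $\Hy^n$. There are universal constants $c,C>0$ such that, for all $n\ge6$ and $R>0$,
\[
c\,(\cosh R)^{(n-5)/6}\le c\left(1+\tfrac16\sinh^2R\right)^{(n-5)/2}\le\Psi_n(R)\le C\,(\cosh R)^{2n+2}.
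\]
In particular, $\Psi_n(R)$ stays bounded if and only if $R=O(1/\sqrt n)$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and collects the facts that we use.

\subsection{Notation and Definitions}
We write $\vol$ and $\area$ for Riemannian volume and hypersurface measure, and $B(o,R)$ for a closed geodesic ball. The symbol $|\cdot|$ denotes the Euclidean norm, or Lebesgue measure of the appropriate dimension. The Riemannian length of the gradient of $f$ is $|\nabla f|_g$, and $\sd$ stands for standard deviation. Unless we say otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

The boundary measure is $\mu^+(S)=\liminf_{\delta\to0}\mu(S_\delta\setminus S)/\delta$, where $S_\delta$ is the $\delta$-neighborhood of $S$. For a half-space whose boundary $H$ meets the interior of $K$, it equals $\area(H\cap K)/\vol(K)$. By the coarea formula, $h(K)$ is the largest constant such that
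\begin{equation}\label{eq:functional}
h(K)\cdot\inf_{m\in\R}\E_\mu|f-m|\le\E_\mu|\nabla f|_g\qquad\text{for all Lipschitz } f.
\end{equation}
The infimum is attained at a median of $f$.

\subsection{Euclidean convex bodies}
Applying the KLS theorem in isotropic position gives the following affine invariant form. Its Poincar\'e and Cheeger versions are equivalent, see~\cite{Milman09}.

\begin{thm}[\cite{BKL,SZ,BK}]\label{thm:affine}
Let $X$ be uniform in a Euclidean convex body, with covariance matrix $\Sigma$. For every $F$ that is locally Lipschitz in the interior of the body,
\[
\Var F(X)\le C\,\E|\Sigma^{1/2}\nabla F(X)|^2\qquad\text{and}\qquad\inf_m\E|F(X)-m|\le C\,\E|\Sigma^{1/2}\nabla F(X)|.
\]
\end{thm}

The next three facts are classical. The first is from~\cite{KLS}, the second is Gr\"unbaum's inequality~\cite{Grunbaum}, and the third says that a log-concave density on $\R$ with variance one is at most one (see~\cite{LovaszVempala}).

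\begin{lem}\label{lem:classical}
Let $X$ be uniform in a convex body $L\subset\R^N$, let $\theta$ be a unit vector, and let $H$ be the hyperplane through $\E X$ orthogonal to $\theta$. Then
\begin{enumerate}
\item $|\ip{\theta}{x-\E X}|\le(N+1)\,\sd\ip{\theta}{X}$ for all $x\in L$;
\item each side of $H$ contains at least a fraction $1/e$ of $L$;
\item $|L\cap H|/|L|\le1/\sd\ip{\theta}{X}$.
\end{enumerate}
\end{lem}

\subsection{Two models of hyperbolic space}
\paragraph{Graph coordinates.} We view $\Hy^n$ as the hyperboloid $x_0=\sqrt{1+|x|^2}$ and use $x\in\R^n$ as a coordinate. This is known as the Gans model. The origin $o$ can be any point of $\Hy^n$. We have $x_0=\cosh d(o,x)$, $|x|=\sinh d(o,x)$ and
\begin{equation}\label{eq:graph}
d\vol=\frac{dx}{x_0},\qquad|\nabla f|_g^2=|\nabla f|^2+\ip{x}{\nabla f}^2.
\end{equation}
The hyperplanes through $o$ are the sets $\theta^\perp$ with $|\theta|=1$. They have area element $dx/x_0$, and $\sinh\dist(x,\theta^\perp)=|\ip{\theta}{x}|$. The horoballs are the sets
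\begin{equation}\label{eq:horoball}
\{x_0-\ip{\xi}{x}\le b\},\qquad|\xi|=1,\ b>0.
\end{equation}
Such a horoball contains $B(o,r)$ if and only if $b\ge e^r$. The $s$-neighborhoods of half-spaces are the sets $\{\ip{p}{x}-p_0x_0\le\sinh s\}$ with $|p|^2-p_0^2=1$.

\paragraph{The Klein model.} Here $\Hy^n$ is the open unit ball and $|x|=\tanh d(o,x)$. Hyperplanes and convex bodies are the Euclidean ones, and
\begin{equation}\label{eq:klein}
d\vol=w(x)\,dx,\qquad w(x)=(1-|x|^2)^{-(n+1)/2},\qquad(1-|x|^2)|\nabla f|\le|\nabla f|_g\le|\nabla f|.
\end{equation}
Direct comparison gives the upper bound in Theorem~\ref{thm:radius}.

\begin{lem}\label{lem:klein}
Let $K\subset B(o,R)$ be a convex body in $\Hy^n$ and let $W=(\cosh R)^{n+1}$. Then $h(K)\ge c/W$ and $\Psi(K)\le CW^2$.
\end{lem}

\subsection{Boundary measure and slices}
To bound $\hl$ from below, we slice $K$ into submanifolds. For a submanifold $N$, let $\vol_N^+$ be the boundary measure defined by its own volume and its intrinsic distance.

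\begin{lem}\label{lem:slices}
Suppose that the volume on $K$ is an integral of the volume measures of submanifolds $N\subset K$. Let $S$ be a half-space whose boundary $H$ meets the interior of $K$. If $\vol_N^+(S\cap N)\ge\eta\,\vol_N(S\cap N)$ for almost every $N$, then $\area(H\cap K)\ge\eta\,\vol(S\cap K)$.
\end{lem}

\begin{lem}\label{lem:orbit}
Let $N$ be a product of round spheres of positive dimensions, with intrinsic diameter $D$. If $A\subset N$ is closed and has at most half of the volume, then $\vol_N^+(A)\ge\vol_N(A)/D$.
\end{lem}

The short proofs of Lemmas~\ref{lem:klein}--\ref{lem:orbit} are in Appendix~\ref{app}.

\section{From Spherical Convexity to KLS}
In this section we prove Theorem~\ref{thm:positive} on the sphere. The lift to a cone is standard. The difficulty is that the cone can have a much larger variance along its axis than $\sigma(K)^2$. We use the fact that tangent vectors to $K$ then have only a small component along the axis.

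Let $N=n+1$ and write $K=\mathcal C\cap\Sp^n$ for a closed convex cone $\mathcal C\subset\R^N$. Let $L$ be the intersection of $\mathcal C$ with the unit ball. A uniform point of $L$ is $X=\rho U$, where $U$ is uniform in $K$ and $\rho$ is independent of $U$, with density $N\rho^{N-1}$ on $[0,1]$. We have
\[
\E\rho^2=\frac{N}{N+2},\qquad\sd(\rho)\le\frac1{N+1},\qquad\E\rho^{-2}=\frac N{N-2}\le2.
\]
Let $\Sigma$ be the covariance of $X$. Write $\sigma=\sigma(K)$ and $\tau=\sd\ip{o}{U}$, and let $u_\perp$ be the projection of $u$ onto $o^\perp$. For a unit vector $\theta\perp o$ we have $\E\ip{\theta}{X}=0$ and $\sd\ip{\theta}{X}\le\sigma$.

\begin{lem}\label{lem:tangent}
For $u\in K$ and $v\perp u$, we have $|\Sigma^{1/2}v|\le(2\sigma+\tau|u_\perp|)\,|v|$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:classical}(1), in the direction of $u_\perp$, gives $|u_\perp|\le(N+1)\sigma$. Since $v\perp u$,
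\[
|\ip{v}{o}|=\bigl|\ip{v}{o-\ip{o}{u}u}\bigr|\le|v|\,|u_\perp|.
\]
Also $\sd\ip{o}{X}\le\tau+\sd(\rho)$. Splitting $v$ along $o^\perp$ and $o$, we get
\[
|\Sigma^{1/2}v|=\sd\ip{v}{X}\le\sigma|v|+|v|\,|u_\perp|\Bigl(\tau+\frac1{N+1}\Bigr)\le(2\sigma+\tau|u_\perp|)\,|v|.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:axis}
We have $\tau\le C\sigma$.
\end{lem}
\begin{proof}
A standard Gaussian vector conditioned on $\mathcal C$ has the form $\rho'U$, with $\rho'$ independent of $U$ and $\E\rho'^2=N$. By the Brascamp--Lieb inequality~\cite{BL}, its covariance is at most the identity. Conditioning on $\rho'$ shows that $N\tau^2\le\Var(\rho'\ip{o}{U})\le1$.

Now apply Theorem~\ref{thm:affine} to $F(x)=\ip{o}{x/|x|}$. Its gradient at $X$ is orthogonal to $U$ and has length at most $1/\rho$. By Lemma~\ref{lem:tangent},
\[
\tau^2\le C\bigl(\sigma^2+\tau^2\,\E|U_\perp|^2\bigr)\le C\Bigl(\sigma^2+\frac1N\cdot n\sigma^2\Bigr)\le2C\sigma^2.\qedhere
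\]
\end{proof}

\begin{proofof}{Theorem~\ref{thm:positive} on the sphere}
Given a Lipschitz function $f$ on $K$, let $F(x)=f(x/|x|)$. The vector $\nabla F(X)$ is orthogonal to $U$ and has length $|\nabla f(U)|_g/\rho$. Theorem~\ref{thm:affine} and the two lemmas give
\[
\inf_m\E|f(U)-m|\le C\sigma\,\E|\nabla f(U)|_g,
\]
so $h(K)\ge c/\sigma$.

For the other direction, take a unit vector $\theta\perp o$ with $\E\ip{\theta}{U}^2=\sigma^2$. The hyperplane $\theta^\perp$ contains $\E X$, so each of its sides has at least a fraction $1/e$ of $L$, and hence of $K$. By Lemma~\ref{lem:classical}(3),
\[
\frac{\area(K\cap\theta^\perp)}{\vol(K)}=\frac{(N-1)\,|L\cap\theta^\perp|}{N\,|L|}\le\frac1{\sd\ip{\theta}{X}}\le\frac2\sigma.
\]
Therefore $\hl(K)\le2e/\sigma$.
\end{proofof}

\section{From Horoconvexity to KLS}
Throughout this section, $K\subset\Hy^n$ is horoconvex and $n\ge3$. The function $x_0$ is convex on $\R^n$, so every horoball~\eqref{eq:horoball} is convex. Thus $K$ is a Euclidean convex body in graph coordinates. The advantage over the Klein model is that the density in~\eqref{eq:graph} carries no power of $n$.

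We put the origin at the center $o$ of $K$. Let $\nu$ be normalized Lebesgue measure on $K$ and let $\mu$ be normalized hyperbolic volume. Then
\[
d\mu=\frac{d\nu}{Zx_0},\qquad Z=\E_\nu\frac1{x_0}=\frac{\vol(K)}{|K|}.
\]
Since $\cosh d(y,x)=y_0x_0-\ip{y}{x}$, the gradient at $y=0$ of $\int_K\cosh^2d(y,x)\,d\vol(x)$ is $-2\int_Kx\,dx$. It vanishes by the definition of $o$, so
\begin{equation}\label{eq:centered}
\E_\nu\,x=0.
\end{equation}
We set $a=\E_\nu\,x_0$. Jensen's inequality gives $Z\ge1/a$.

\subsection{Comparing the two measures}
It is known that the inradius and circumradius of a horoconvex body differ by a bounded amount~\cite{BM}. We need such a statement about the particular point $o$, so we give a proof.

\begin{lem}\label{lem:round}
We have $x_0\ge a/2$ on $\partial K$, and $x_0\le256a$ on $K$.
\end{lem}
\begin{proof}
If the horoball~\eqref{eq:horoball} contains $K$, then averaging over $\nu$ and using~\eqref{eq:centered} gives $b\ge a$. Hence
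\begin{equation}\label{eq:inball}
B(o,\log a)\subset K.
\end{equation}
So $2x_0\ge x_0+|x|\ge a$ on $\partial K$, which is the first claim.

Let $B(o',R)$ be the smallest ball containing $K$. In graph coordinates at $o'$, the origin is a convex combination of points of $K$ with $x_0=\cosh R$. Averaging over these points in the same way shows that $B(o',\log\cosh R)\subset K$.

Return to the coordinates at $o$. We have $\E_\mu\,x_0=1/Z\le a$. So at least half of the volume of $K$ lies in $\{x_0\le2a\}\subset B(o,\log4a)$. As $\sinh(t+\log2)\ge2\sinh t$, this gives
\[
\vol(K)\le2\,\vol B(o,\log4a)\le\vol B(o,\log8a).
\]
It follows that $\cosh R\le8a$, and so $R\le\log16a$. By~\eqref{eq:inball}, $d(o,o')\le R-\log a\le\log16$. Every $x\in K$ therefore satisfies $x_0\le e^{d(o,x)}\le256a$.
\end{proof}

Write $x=ty$ with $y\in\partial K$ and $t\in[0,1]$. Under $\nu$, the variables $t$ and $y$ are independent, and $t$ has density $nt^{n-1}$.

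\begin{lem}\label{lem:density}
We have $x_0\ge ta/2$ on $K$. Moreover $Z\le3/a$, and
\[
\frac{d\nu}{d\mu}\le768,\qquad\frac{d\mu}{d\nu}\le\frac2t.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:round}, $x_0=\sqrt{1+t^2|y|^2}\ge ty_0\ge ta/2$. Since $\E_\nu[1/t]=n/(n-1)\le3/2$, we get $Z\le3/a$. The two density bounds follow from $d\nu/d\mu=Zx_0$, $x_0\le256a$ and $Z\ge1/a$.
\end{proof}

Let $\sigma_\nu^2=\max_{|\theta|=1}\E_\nu\ip{\theta}{x}^2$. By Lemma~\ref{lem:density} and the identity $\E_\nu t/\E_\nu t^2=(n+2)/(n+1)$,
\begin{equation}\label{eq:sigmas}
\sigma_\nu^2/768\le\sigma(K)^2\le3\sigma_\nu^2.
\end{equation}

\subsection{A Hardy inequality}
The density $d\mu/d\nu$ can be large near the origin. The next lemma compensates for this, using the radial term in~\eqref{eq:graph}.

\begin{lem}\label{lem:hardy}
For every Lipschitz function $f$ on $K$, we have $\E_\mu|f|\le3\,\E_\nu|f|+12\,\sigma_\nu\,\E_\mu|\nabla f|_g$.
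\end{lem}
\begin{proof}
Fix $y\in\partial K$ and let $\phi(t)=|f(ty)|$. Integrating the derivative of $\phi(t)\,t^{n-1}(1-t)$ over $[0,1]$ gives
\[
(n-1)\int_0^1\phi\,t^{n-2}\,dt\le n\int_0^1\phi\,t^{n-1}\,dt+\int_0^1|\phi'|\,t^{n-1}\,dt.
\]
By~\eqref{eq:graph}, the Euclidean radial derivative of $f$ is at most $|\nabla f|_g/x_0$ in absolute value. By Lemma~\ref{lem:classical}(1), $|y|\le(n+1)\sigma_\nu$. Averaging over $y$, we obtain
\[
\E_\nu\frac{|f|}{t}\le\frac n{n-1}\,\E_\nu|f|+\frac{n+1}{n-1}\,\sigma_\nu\,\E_\nu\frac{|\nabla f|_g}{x_0}.
\]
The last expectation equals $Z\,\E_\mu|\nabla f|_g$, and $Z\le3$ because $a\geq 1$. We conclude using $d\mu/d\nu\le2/t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive} for horoconvex bodies}
\begin{proofof}{Theorem~\ref{thm:positive} in $\Hy^n$}
Let $f$ be Lipschitz and let $m$ be its median under $\nu$. Theorem~\ref{thm:affine}, the inequality $|\nabla f|\le|\nabla f|_g$ and Lemma~\ref{lem:density} give
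\[
\E_\nu|f-m|\le C\sigma_\nu\,\E_\nu|\nabla f|\le768\,C\sigma_\nu\,\E_\mu|\nabla f|_g.
\]
Lemma~\ref{lem:hardy}, applied to $f-m$, now shows that $h(K)\ge c/\sigma_\nu$.

Next let $\theta$ attain $\sigma_\nu$. By~\eqref{eq:centered} and Lemmas~\ref{lem:classical}(2) and~\ref{lem:density}, each side of the hyperplane $\theta^\perp$ has $\mu$-measure at least $1/(768e)$. On the $(n-1)$-dimensional body $K\cap\theta^\perp$, the Lebesgue average of $1/t$ is $(n-1)/(n-2)\le2$. Since $x_0\ge ta/2$ and $\vol(K)\ge|K|/a$, we get
\[
\frac{\area(K\cap\theta^\perp)}{\vol(K)}\le\frac{(4/a)\,|K\cap\theta^\perp|}{|K|/a}\le\frac4{\sigma_\nu}.
\]
So $\hl(K)\le C/\sigma_\nu$, and~\eqref{eq:sigmas} finishes the proof.
\end{proofof}

\section{From Interlocked Sets to Bottlenecks}
We now construct the counterexamples. A half-space and its complement have the same Cheeger ratio. To prove $\hl(K)\ge\eta$, it therefore suffices to show that $\area(\partial S\cap K)\ge\eta\,\vol(S\cap K)$ for half-spaces $S$ that do not contain the origin in their interior and whose boundary meets the interior of $K$. We call these half-spaces \emph{outer}.

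\subsection{Fixed dimension}
In this subsection $n\ge3$ and $\lambda=\tanh s$ are fixed, and constants may depend on both.

Choose a smooth hypersurface $\Gamma\subset\Sp^{n-1}$ that is a small perturbation of an equator and is not a round sphere. For $n=3$, think of the seam of a tennis ball. The complement of $\Gamma$ has two components $\Omega_1$ and $\Omega_2$. Let $\mathcal Q$ be the family of closed caps covering at most half of $\Sp^{n-1}$, including the empty set. This family is compact in $L^1$, and neither $\Omega_i$ is a cap. Hence
\[
\eta:=\min_{E\in\{\Omega_1,\Omega_2,\Sp^{n-1}\}}\ \inf_{Q\in\mathcal Q}|Q\triangle E|>0,
\]
where $|\cdot|$ is the measure on $\Sp^{n-1}$. For $\epsilon\ge0$, put
\[
\Omega_i^\epsilon=\{\omega\in\Omega_i:\dist(\omega,\Gamma)>\epsilon\},\qquad\Lambda_\epsilon=\Omega_1^\epsilon\cup\Omega_2^\epsilon.
\]
Fix $\delta\in(0,\pi/2)$ so small that $|\Sp^{n-1}\setminus\Lambda_\delta|\le\eta/2$ and that $\Omega_i^\epsilon$ is $2$-bi-Lipschitz to $\Omega_i$ for all $\epsilon\in[0,\delta]$. The second property is obtained by pushing along the normals in a collar of $\Gamma$. The domains $\Omega_i$ are smooth and connected, so all the $\Omega_i^\epsilon$ have Cheeger constant at least some $c_1>0$.

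The set $\Lambda_\epsilon$ is disconnected, but caps cannot take advantage of this.

\begin{lem}\label{lem:caps}
For all $Q\in\mathcal Q$ and $\epsilon\in[0,\delta]$, we have $\vol^+_{\Lambda_\epsilon}(Q\cap\Lambda_\epsilon)\ge c\,|Q\cap\Lambda_\epsilon|$.
\end{lem}
\begin{proof}
The left side is at least
\[
c_1\sum_{i=1,2}\min\bigl\{|\Omega_i^\epsilon\cap Q|,\,|\Omega_i^\epsilon\setminus Q|\bigr\}=c_1\,|(Q\triangle E)\cap\Lambda_\epsilon|,
\]
where $E$ is the union of those $\Omega_i$ for which the second term of the minimum is smaller. If $E$ is empty, we are done. Otherwise the right side is at least $c_1\eta/2$, while $|Q\cap\Lambda_\epsilon|\le|\Sp^{n-1}|$.
\end{proof}

\begin{proofof}{\eqref{eq:example}}
In graph coordinates, define
\[
K_R=B(o,R)\cap\bigcap_{\gamma\in\Gamma}\bigl\{\ip{\gamma}{x}\le x_0\cos\delta+\sin\delta\,\sinh s\bigr\}.
\]
Each set indexed by $\gamma$ is the $s$-neighborhood of a half-space, with $(p_0,p)=(\cos\delta,\gamma)/\sin\delta$. The ball is also $\lambda$-convex: it is the intersection of the $s$-neighborhoods of all half-spaces in which $o$ has signed depth $R-s$. So $K_R$ is a $\lambda$-convex body, and $o$ is in its interior.

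For $0<t\le R$, the point $\omega\sinh t$ lies in $K_R$ if and only if $\dist(\omega,\Gamma)\ge\epsilon_t$, where
\[
\epsilon_t=\arccos\min\Bigl\{1,\frac{\cosh t\cos\delta+\sin\delta\,\sinh s}{\sinh t}\Bigr\}\in[0,\delta).
\]
Thus the slice of $K_R$ at distance $t$ from $o$ is, up to a null set, a copy of $\Lambda_{\epsilon_t}$ scaled by $\sinh t$. An outer half-space meets the sphere of radius $t$ in a cap from $\mathcal Q$. Lemmas~\ref{lem:caps} and~\ref{lem:slices} give $\hl(K_R)\ge c/\sinh R\geq ce^{-R}$.

Now cut $K_R$ along the cone over $\Gamma$. There is a number $t_0$, independent of $R$, such that $\epsilon_t>0$ for $t>t_0$. So the cone meets $K_R$ only inside $B(o,t_0)$, and the cut has area at most $C$. The $i$-th side contains the cone of radius $R$ over $\Omega_i^\delta$, whose volume is at least $ce^{(n-1)R}$. Hence $h(K_R)\le Ce^{-(n-1)R}$.
\end{proofof}

This gives $\Psi(K_R)\ge ce^{(n-2)R}$. Together with Theorems~\ref{thm:KLS} and~\ref{thm:positive}, it completes the proof of Theorem~\ref{thm:main}.

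\subsection{Fixed radius}
For Theorem~\ref{thm:radius} we need universal constants, so we use a more symmetric body. Most of its volume lies near two linked circles.

\begin{proofof}{Theorem~\ref{thm:radius}}
The upper bound is Lemma~\ref{lem:klein}. The first inequality follows from $1+T/6\ge(1+T)^{1/6}$, where $T=\sinh^2R$. It remains to prove the middle one.

We work in the Klein model, with $r=\tanh R$ and $x=(u,v,z)\in\R^2\times\R^2\times\R^{n-4}$. For $\epsilon>0$, let
\[
K^\epsilon=\{|u|+|v|\le1.1\,r,\quad|z|\le\epsilon,\quad|x|\le r\}.
\]

\emph{Half-spaces.} The body is invariant under $SO(2)\times SO(2)\times SO(n-4)$. Since $n\ge6$, almost every orbit is a product of three spheres of positive dimensions. In the hyperbolic metric the squares of their radii sum to at most $\sinh^2R$, so the orbit has diameter at most $\pi\sinh R$. Each orbit is symmetric about the origin, so an outer half-space contains at most half of almost every orbit. Lemmas~\ref{lem:orbit} and~\ref{lem:slices} give
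\begin{equation}\label{eq:hlinlower}
\hl(K^\epsilon)\ge\frac1{\pi\sinh R}.
\end{equation}

\emph{A better cut.} Let $f$ be the function $10(|u|-|v|)/r$, truncated to $[-1,1]$. It changes sign when $u$ and $v$ are exchanged, so $0$ is a median. We use $f$ in~\eqref{eq:functional} and let $\epsilon\to0$. With $y=(u,v)$ and $K^0=\{y\in\R^4:|u|+|v|\le1.1\,r,\ |y|\le r\}$, we get from~\eqref{eq:klein} that
\[
\limsup_{\epsilon\to0}h(K^\epsilon)\le\frac{\int_{K^0}|\nabla f|\,w(y)\,dy}{\int_{K^0}|f|\,w(y)\,dy},\qquad w(y)=(1-|y|^2)^{-(n+1)/2}.
\]
On the support of $\nabla f$ in $K^0$, we have $|y|^2\le(1.1^2+0.1^2)r^2/2\le2r^2/3$. Also $(1-2r^2/3)^{-1}=(1+T)/(1+T/3)\le3$ and $|\nabla f|\le C/r$. So the numerator is at most
\[
Cr^3\left(\frac{1+T}{1+T/3}\right)^{(n-5)/2}.
\]
For the denominator, change the radial variable to $q=|y|/\sqrt{1-|y|^2}$. This turns $|y|^3w\,d|y|$ into $q^3(1+q^2)^{(n-5)/2}\,dq$. Consider the set where
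\[
\min\{|u|,|v|\}\le|y|/10\qquad\text{and}\qquad5T/6\le q^2\le T.
\]
The first condition selects a fixed positive fraction of the directions in $\R^4$. The second gives $5r^2/6\le|y|^2\le r^2$. So this set lies in $K^0$, and $|f|=1$ on it. The denominator is therefore at least $cT^2(1+5T/6)^{(n-5)/2}$.

Finally, $r^3/T^2\le1/\sinh R$ and $(1+5T/6)(1+T/3)\ge(1+T)(1+T/6)$. Hence
\[
\limsup_{\epsilon\to0}h(K^\epsilon)\le\frac{C}{\sinh R}\,(1+T/6)^{-(n-5)/2}.
\]
Comparing with~\eqref{eq:hlinlower} proves the theorem.
\end{proofof}

\section{From Bottlenecks to Hyperplanes}
It remains to prove~\eqref{eq:power}. In this section $A\lesssim B$ means $A\le C_nB$. We first use a chain of balls to show that a small Cheeger constant forces a large part of $K$ to be seen through a small window. We then cut near that window with a random hyperplane.

If $K$ has diameter less than $6$, then $\hl(K)\lesssim h(K)$ by Lemma~\ref{lem:klein}. So we assume that the diameter is at least $6$. By the centerpoint theorem~\cite{Rado} in the Klein model, there is a point $p\in K$ such that every closed half-space containing $p$ contains at least a fraction $1/(n+1)$ of the volume of $K$.

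For $z\in K$, write $K(z,t)=K\cap B(z,t)$ and $v(z)=\vol K(z,1)$. Since $K$ is star-shaped about $z$, the fraction of the sphere $\partial B(z,t)$ that lies in $K$ is non-increasing in $t$. Hence
\begin{equation}\label{eq:growth}
\vol K(z,t)\lesssim v(z)\,e^{(n-1)t}\qquad(t\ge1).
\end{equation}
In particular, $v(z)\lesssim v(z')$ whenever $z,z'\in K$ and $d(z,z')\le5$.

\begin{defn}[Shadows]
For $z\in K$, let $\Sh(z)$ be the set of $x\in K$ for which the segment $[p,x]$ meets $B(z,2)$. We put
\[
M=\sup_{z\in K}\frac{\vol\bigl(\Sh(z)\setminus B(p,1)\bigr)}{v(z)}.
\]
\end{defn}

The number $M$ is finite by~\eqref{eq:growth}. Some $z\in K$ has $d(p,z)\ge3$, and then $K(z,1)\subset\Sh(z)\setminus B(p,1)$. So $M\ge1$. If $\Sh(z)$ meets $B(p,1)$, then $d(p,z)\le3$. Therefore
\begin{equation}\label{eq:shadow}
\vol\,\Sh(z)\lesssim Mv(z)\qquad\text{for all }z\in K.
\end{equation}

\subsection{Bounding the Cheeger constant}
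\begin{lem}\label{lem:chain}
We have $1/M\lesssim h(K)$.
\end{lem}
\begin{proof}
Let $f$ be Lipschitz. All integrals below are with respect to $\vol$. For $q\in K$, let $F(q)$ be the average of $f$ over $K(q,1)$, and let
\[
G(q)=\frac1{v(q)}\int_{K(q,2)}|\nabla f|_g.
\]
By Lemma~\ref{lem:klein} for the convex body $K(q,2)$, there is a number $m_q$ with $\int_{K(q,2)}|f-m_q|\lesssim v(q)G(q)$. For $q'\in K(q,1)$, we have $K(q',1)\subset K(q,2)$ and $v(q)\lesssim v(q')$, so $|F(q')-m_q|\lesssim G(q)$. It follows that
\begin{equation}\label{eq:local}
|F(q')-F(q)|\lesssim G(q)\qquad\text{and}\qquad\int_{K(q,1)}|f-F|\lesssim\int_{K(q,2)}|\nabla f|_g.
\end{equation}
Sum the second bound over a maximal $1$-separated subset of $K$. The balls of radius $2$ have bounded overlap, so $\int_K|f-F|\lesssim\int_K|\nabla f|_g$.

Given $x\in K$, let $q_j$ be the point of $[p,x]$ at distance $j$ from $p$, for the integers $0\le j\le d(p,x)$. A point $z\in K$ is within distance $2$ of at most five of the $q_j$, and of none unless $x\in\Sh(z)$. The first bound in~\eqref{eq:local} gives
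\[
|F(x)-F(p)|\lesssim\sum_jG(q_j)\lesssim\int_K\frac{|\nabla f(z)|_g}{v(z)}\,\mathbf 1_{\{x\in\Sh(z)\}}\,d\vol(z).
\]
Integrating over $x$ and using~\eqref{eq:shadow}, we get $\int_K|f-F(p)|\lesssim M\int_K|\nabla f|_g$.
\end{proof}

\subsection{Finding a hyperplane}
Let $dH$ be the isometry invariant measure on hyperplanes, and let $P_x$ be the uniform law on the hyperplanes through $x$. With a suitable normalization of $dH$, the Crofton formula (see~\cite{Santalo}) says that
\begin{equation}\label{eq:crofton}
\int_{\mathcal H}\area(H\cap A)\,dH=\int_AP_x(\mathcal H)\,d\vol(x)
\end{equation}
for every Borel set $A$ and every Borel family $\mathcal H$ of hyperplanes.

\begin{lem}\label{lem:hyperplane}
We have $\hl(K)\lesssim M^{-1/(n-1)}$.
\end{lem}
\begin{proof}
Choose $z\in K$ with $\vol(\Sh(z)\setminus B(p,1))\ge Mv/2$, where $v=v(z)$. Let $\mathcal H$ be the family of hyperplanes $H$ that miss $p$ and whose nearest point $q_H$ to $p$ lies in $B(z,4)$. Let $H^+$ be the side of $H$ that does not contain $p$.

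\emph{The volume cut off.} Let $x\in\Sh(z)\setminus B(p,1)$. The segment $[p,x]$ has a subsegment $I$ of length $1$ that meets $B(z,2)$. Consider the hyperplanes that cross the interior of $I$ at an angle $\alpha\ge\pi/4$. By invariance, their measure is a positive constant depending only on $n$. Each of them separates $x$ from $p$. If $y$ is the crossing point, then the right triangle $p\,q_H\,y$ gives
\[
\tanh d(y,q_H)=\tanh d(p,y)\cos\alpha\le1/\sqrt2.
\]
So $d(y,q_H)<1$, and $H\in\mathcal H$. Integrating over $x$, we obtain
\begin{equation}\label{eq:cutoff}
Mv\lesssim\int_{\mathcal H}\vol(K\cap H^+)\,dH.
\end{equation}

\emph{The area.} In a hyperbolic right triangle with legs $\ell_1,\ell_2$ and hypotenuse $\ell$, the altitude $b$ onto the hypotenuse satisfies $\sinh b=\sinh\ell_1\sinh\ell_2/\sinh\ell\le1$. So for $H\in\mathcal H$ and $x\in H\cap K$, the segment $[p,x]$ passes within distance $1$ of $q_H$. Thus $H\cap K$ lies in the set $A$ of points $x\in K$ for which $[p,x]$ meets $K(z,5)$. We can cover $K(z,5)$ by $\lesssim1$ balls of radius $2$ with centers in $K(z,5)$. By~\eqref{eq:shadow}, $\vol(A)\lesssim Mv$.

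Let $H$ be a hyperplane through $x$ with unit normal $\theta$, and let $\xi$ be the unit vector at $x$ pointing to $z$. Then $\sinh\dist(z,H)=|\ip{\theta}{\xi}|\sinh d(x,z)$. Every member of $\mathcal H$ meets $B(z,4)$, so $P_x(\mathcal H)\lesssim e^{-d(x,z)}$. By~\eqref{eq:crofton} and~\eqref{eq:growth},
\begin{equation}\label{eq:area}
\int_{\mathcal H}\area(H\cap K)\,dH\lesssim\int_Ae^{-d(x,z)}\,d\vol(x)\lesssim v\sum_{k\ge1}e^{-k}\min\{M,e^{(n-1)k}\}\lesssim vM^{(n-2)/(n-1)}.
\end{equation}
In the last step we split the sum at $e^{(n-1)k}=M$. Both parts are geometric series because $n\ge3$.

By~\eqref{eq:cutoff} and~\eqref{eq:area}, some $H\in\mathcal H$ satisfies $\vol(K\cap H^+)>0$ and
\[
\area(H\cap K)\lesssim M^{-1/(n-1)}\,\vol(K\cap H^+).
\]
The other side of $H$ contains $p$, so it has volume at least $\vol(K)/(n+1)$ in $K$. The lemma follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:dimension}}
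For bodies of diameter at least $6$, Lemmas~\ref{lem:chain} and~\ref{lem:hyperplane} give
\[
\hl(K)\lesssim M^{-1/(n-1)}\lesssim h(K)^{1/(n-1)}.
\]
Smaller bodies were handled above, so~\eqref{eq:power} holds. The bodies in~\eqref{eq:example} satisfy $h(K_R)\to0$ and $\hl(K_R)\ge c\,h(K_R)^{1/(n-1)}$. Hence the exponent cannot be increased.
\end{proofof}

\appendix
\section{Missing Proofs in Section~\ref{sec:prelim}}\label{app}

\begin{proofof}{Lemma~\ref{lem:klein}}
Let $h^E$ and $\hl^E$ be the Euclidean Cheeger constants of $K$ in the Klein model at $o$. On $K$ we have $1\le w\le W$, and~\eqref{eq:klein} gives $w|\nabla f|_g\ge|\nabla f|$. Therefore
\[
\inf_m\int_K|f-m|\,w\,dx\le\frac W{h^E}\int_K|\nabla f|\,dx\le\frac W{h^E}\int_K|\nabla f|_g\,w\,dx,
\]
so $h(K)\ge h^E/W$. Since $K$ lies in the unit ball, Theorem~\ref{thm:affine} gives $h^E\ge c$.

Hyperbolic volume is at least Euclidean volume. By~\eqref{eq:klein} and the coarea formula, the hyperbolic area of a hyperplane section of $K$ is at most $W$ times its Euclidean area. So $\hl(K)\le W\hl^E\le CWh^E\le CW^2h(K)$, by Theorem~\ref{thm:KLS}.
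\end{proofof}

\begin{proofof}{Lemma~\ref{lem:slices}}
The intrinsic $\delta$-neighborhood of $S\cap N$ in $N$ is contained in $S_\delta\cap N$. By Fatou's lemma,
\[
\area(H\cap K)=\lim_{\delta\to0}\frac{\vol(K\cap S_\delta\setminus S)}{\delta}
\]
is at least the integral of $\vol_N^+(S\cap N)$ over the slices. This is at least $\eta\,\vol(S\cap K)$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:orbit}}
Let $X,Y$ be independent uniform points of $N$, and let $\gamma:[0,1]\to N$ be the almost surely unique minimizing geodesic between them. The isometry group acts transitively, so each $\gamma(t)$ is uniform. Hence
\[
\E|f(X)-f(Y)|\le D\,\E|\nabla f(X)|_g
\]
for every Lipschitz $f$. Take $f=\max\{0,1-\dist(\cdot,A)/\delta\}$ and let $\delta\to0$. With $\beta=\vol_N(A)/\vol_N(N)\le1/2$, we get $\beta\le2\beta(1-\beta)\le D\,\vol_N^+(A)/\vol_N(N)$.
\end{proofof}

\end{document}
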